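\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{Lemma}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\newtheorem{Cor}[Theor]{Corollary}
\newtheorem{Def}[Theor]{Definition}
\newtheorem{Rem}[Theor]{Remark}
\newtheorem{Ex}[Theor]{Example}
\newtheorem{construction}[Theor]{Construction}
\newtheorem*{thm*}{Theorem}
\newtheorem*{rem*}{Remark}
\newtheorem*{not*}{Notations}
\newtheorem*{Conven}{Convention}
\newtheorem*{Conv}{Conventions}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Res}{Res}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathfrak M}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\PP}{\mathbb P}

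\begin{document}
\title{\textbf{Equivariant Grothendieck-Riemann-Roch theorem for arbitrary fixed loci}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the equivariant Grothendieck-Riemann-Roch theorem for all endomorphisms of smooth proper schemes in characteristic zero. The fixed schemes may be singular, non-reduced and of any dimension. Along its fixed locus, every endomorphism has a canonical formal centre manifold on which it is the exponential of a vector field. The derived fixed locus is the derived zero locus of this field, and the Todd distribution is a Todd class of the centre manifold divided by an Euler class. As an application, automorphisms with bounded periods satisfy Bott's residue formula and the Atiyah-Hirzebruch vanishing theorem, although they need not lie in a flow.
\end{abstract}

\tableofcontents

\section{Introduction}
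\begin{Conven}
The base field $k$ is algebraically closed of characteristic zero.
\end{Conven}

Kondyrev and Prikhodko deduced the following result from the functoriality of categorical traces.

\begin{thm*}[{\cite[\S7.2]{KP}}]
Let $f\colon (X,g_X)\to(Y,g_Y)$ be an equivariant morphism of smooth proper schemes with endomorphisms. Suppose that the reduced fixed loci $F_X$, $F_Y$ are smooth and that $1$ is not an eigenvalue on their conormal bundles. Then every lax equivariant perfect complex $(E,t)$ on $X$ satisfies
\[
f_*\left(\ch(E,t)\frac{\td_{F_X}}{e_{g_X}}\right)=\ch(f_*(E,t))\frac{\td_{F_Y}}{e_{g_Y}}\quad\in\quad\bigoplus_pH^p(F_Y,\Omega^p).
\]
\end{thm*}

These assumptions already fail for a translation of $\PP^1$. They are preserved neither by iteration nor by specialization. When they fail, the right answer depends on higher jets of the endomorphism, so it cannot be written in terms of $F_X$ and its normal bundle. An abstract formula is still available \cite[\S7.1]{KP}, but it involves the functions on the derived fixed locus $X^g$ and a certain distribution on $X^g$, and neither is computed there in general.

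In this paper we compute both. The statements use the following objects.

\begin{not*}
Let $g$ be an endomorphism of a smooth proper scheme $X$. The functions on the completion of $X$ along the fixed locus decompose into generalized eigenspaces of $g^*$. The \emph{centre manifold} $\M=\M_X$ is the formal subscheme cut out by the eigenspaces with eigenvalue different from $1$. It is always smooth, and on it $g^*=e^{-v}$ for a canonical vector field $v$. We put
\[
H(\M)=H^0\Big(\M,\ \big[\cdots\xrightarrow{\iota_v}\Omega^2_\M\xrightarrow{\iota_v}\Omega^1_\M\xrightarrow{\iota_v}\OO_\M\big]\Big).
\]
This is a finite-dimensional algebra. It carries a residue functional $\int_\M$ and receives characteristic classes of $v$-equivariant bundles, such as the Todd class $\td_\M$ of the tangent bundle. If $N^\vee$ is the conormal bundle of $\M$, the Euler class $e_g=\sum_i(-1)^i\ch(\Lambda^iN^\vee,g^*)$ is invertible.
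\end{not*}

\begin{thm*}[Localization theorem, \ref{thm:loc}]
For every $(X,g)$, the derived fixed locus $X^g$ is canonically equivalent to the derived zero locus of $v$ on $\M$. In particular $H^0(X^g,\OO_{X^g})\simeq H(\M)$.
\end{thm*}

\begin{thm*}[Equivariant Grothendieck-Riemann-Roch, \ref{thm:GRR}]
Let $f\colon (X,g_X)\to(Y,g_Y)$ be any equivariant morphism of smooth proper schemes with endomorphisms. Then every lax equivariant perfect complex $(E,t)$ on $X$ satisfies
\[
f_*\left(\ch(E,t)\frac{\td_{\M_X}}{e_{g_X}}\right)=\ch(f_*(E,t))\frac{\td_{\M_Y}}{e_{g_Y}}\quad\in\quad H(\M_Y).
\]
\end{thm*}

The assumptions of \cite{KP} hold exactly when the vector fields vanish, and then the two theorems agree. Since no assumptions remain, the formula can be applied to all iterates of a map at once. This gives the following dynamical consequence.

\begin{thm*}[Periodic points, \ref{thm:periodic}]
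Let $X$ be connected, smooth and proper. Assume that $\kappa(X)\ge0$ and $\chi(\OO_X)\ne0$, or that $\omega_X\simeq L^{\otimes2}$ with $\chi(L)\ne0$. Then every automorphism of $X$ has periodic points of arbitrarily large minimal period, or has a periodic point all of whose multipliers are roots of unity.
\end{thm*}

\begin{rem*}
These results complete the computation begun in \cite{KP}, within its own setting. They do not address refinements in Chow groups or positive characteristic. The last theorem is also weaker than one would like: we do not know whether, for $\kappa(X)\geq 0$, its second alternative can be replaced by the condition that the automorphism has finite order.
\end{rem*}

The proof of the main theorem has two parts.

\paragraph{The fixed locus.}
Properness of the fixed locus forces $g^*$ to satisfy a polynomial equation on each infinitesimal neighbourhood. In Section \ref{s:centre} we use the resulting Jordan decomposition to construct $\M$ and to show that $X^g\simeq\M^g$. In Section \ref{s:flows} we exponentiate the Cartan formula $L_v=[\iota_v,d]$. This turns a zero of $v$ into a fixed point of $g$, and it also computes the categorical Chern character.

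\paragraph{The Todd distribution.}
The algebra $H(\M)$ now has two functionals, the categorical one and the residue. Their ratio is determined by the Chern character of the diagonal. In Section \ref{s:int} we compute Chern characters of invariant submanifolds by deformation to the normal cone. This has to be done on $\M$, because a non-invertible $g$ need not lift to a blow-up of $X\times X\times \PP^1$. Section \ref{s:GRR} assembles the proof and Section \ref{s:per} contains the applications.

\subsection*{Relation to previous work}
For transversal fixed points the formula is due to Atiyah and Bott \cite{AB}. Toledo \cite{To} treated degenerate isolated points. Nondegenerate components of positive dimension were treated by Patodi \cite{Pa} under extra hypotheses and by Toledo and Tong \cite{TT} in general. We rely on the abstract theorem of \cite{KP}, recalled in Section \ref{s:GRR}.

The closest predecessor of our formula is O'Brian's \cite{OB}, which expresses the fixed point indices of the flow of a vector field with isolated zeros as residues. For an actual vector field, the complex $(\Omega^\bullet,\iota_v)$ and its characteristic classes go back to Bott \cite{Bo} and Carrell-Lieberman \cite{CL}; see also \cite{Liu}. What we add is that every endomorphism reduces canonically to a formal version of this situation along its whole fixed locus, and that the Riemann-Roch formula holds there.

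Several ingredients are borrowed. The comparison of fixed points with zeros is an algebraic form of the equivariant Hochschild-Kostant-Rosenberg map of Block and Getzler \cite{BG}. Finding the Todd class from the diagonal by deformation to the normal cone is the method of Grivaux \cite{Gr}; we use the deformation as in \cite[\S15.2]{Fu}. The stability of a fixed component under iteration is the observation of Shub and Sullivan \cite{SS}. The last step in the proof of Theorem \ref{thm:periodic} is the argument of Atiyah and Hirzebruch \cite{AH}, and the statement resembles the weakly nondegenerate case of the Conley conjecture \cite{SZ}.

\begin{Conv}\

1) A \emph{formal manifold} is a separated noetherian formal scheme, formally smooth over $k$, whose reduction is proper over $k$. It may be disconnected, and formulas are read componentwise. Differentials are continuous and tensor products are completed. Complexes are cohomologically graded.

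2) A \emph{lax equivariant structure} on a complex $E$ is a map $t\colon g^*E\to E$. We also view $t$ as a $g^*$-semilinear operator on sections.

3) For a smooth scheme or formal manifold $X$ with an endomorphism $g$, let $i\colon X^g\to X$ be the derived intersection of the graph and the diagonal. For a perfect $(E,t)$, the categorical Chern character is
\[
\ch(E,t)=\Tr\big(i^*E\simeq i^*g^*E\xrightarrow{\,t\,}i^*E\big)\in H^0(X^g,\OO_{X^g}),
\]
see \cite[\S2.1]{KP}. It is additive, multiplicative and compatible with equivariant pullbacks. Traces on complexes are supertraces.
\end{Conv}

\section{The centre manifold}\label{s:centre}
Let $X$ be a smooth proper scheme with an endomorphism $g$. Let $F$ be the reduced fixed locus, $I$ its ideal, and $\widehat X$ the completion of $X$ along $F$. In this section we remove the directions in which $g$ has eigenvalues different from $1$, and check that this does not change $X^g$.

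\subsection{Jordan decomposition along the fixed locus}
\begin{Lemma}\label{lem:jordan}
Let $(E,t)$ be a lax equivariant coherent sheaf on $\widehat X$. For each $n$, the $k$-linear endomorphism $t$ of the sheaf $E/I^nE$ is annihilated by a nonzero polynomial.
\end{Lemma}
\begin{proof}
The map $g$ is the identity on $F$. Hence $t$ preserves the $I$-adic filtration and acts $\OO_F$-linearly on its graded pieces. These are coherent sheaves on a proper scheme, so their endomorphism algebras are finite-dimensional. Take the product of annihilating polynomials for the first $n$ pieces.
\end{proof}

Thus $E/I^nE$ is a finite direct sum of generalized eigensheaves, compatibly with $n$. We write $E_\mu$ for the limit of the summands with eigenvalue $\mu\in k$, and say that its sections have \emph{weight} $\mu$. Since $t$ is semilinear, $\OO_\lambda E_\mu\subset E_{\lambda\mu}$.

\begin{Def}
Let $J\subset\OO_{\widehat X}$ be the ideal generated by all $\OO_\lambda$ with $\lambda\neq1$. The \emph{centre manifold} $\M$ is the closed formal subscheme defined by $J$, and $N^\vee=J/J^2$.
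\end{Def}

The ideal $J$ is stable under $g^*$ and contained in $I$. It is coherent: a principal open subset can be defined by a function of weight $1$, and inverting such a function commutes with the decomposition.

\begin{Prop}\label{prop:centre}\
\begin{enumerate}
\item $\M$ is a formal manifold with reduction $F$. For $x\in F(k)$, the space $T_x\M$ is the generalized $1$-eigenspace of $d_xg$.
\item The series $v=-\log g^*$ converges on $\OO_\M$ to a topologically nilpotent derivation. The ideal generated by $v(\OO_\M)$ is an ideal of definition.
\item An equivariant morphism $X\to Y$ maps $\M_X$ to $\M_Y$ and intertwines the vector fields.
\end{enumerate}
\end{Prop}
\begin{proof}
1. The decomposition passes to the quotients $\OO_{X,x}/\mathfrak m_x^n$. We can therefore write $\widehat\OO_{X,x}=k[[y,z]]$, where the coordinates $y_i$ have weight $1$ and the coordinates $z_j$ have weights different from $1$. A monomial of weight different from $1$ involves some $z_j$. Hence $J\widehat\OO_{X,x}=(z)$.

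2. Only weight $1$ survives in $\OO_\M$, so $g^*-1$ is nilpotent modulo each $I^n$. The logarithm of a unipotent ring automorphism is a nilpotent derivation. The operators $v$ and $g^*-1$ differ by an invertible commuting operator. So their images generate the same ideal, which is the ideal of the fixed scheme.

3. Pullback of functions is continuous and commutes with $g^*$, so it preserves weights and logarithms.
\end{proof}

\subsection{Restriction to the centre manifold}
\begin{Prop}\label{prop:restrict}
The map $\M^g\to X^g$ is an equivalence.
\end{Prop}
\begin{proof}
Both sides are derived schemes with reduction $F$, so it suffices to compare their completions at closed points. In the coordinates above, $\OO_{X^g}$ is the Koszul algebra on the functions $g^*y_i-y_i$ and $g^*z_j-z_j$. As $(z)$ is stable, $g^*z=Az$ for a matrix of functions $A$, and $A-1$ is invertible. Hence the $g^*z_j-z_j$ form a regular sequence generating $(z)$. Dividing by them leaves the Koszul algebra of the $g^*y_i-y_i$ over $k[[y]]$, which is $\OO_{\M^g}$.
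\end{proof}

\section{Fixed points of formal flows}\label{s:flows}
We now forget the ambient scheme and work with the pair $(\M,v)$. We identify its derived fixed locus and then express the Chern character through connections.

\subsection{Flows and the localization theorem}
\begin{Def}
A \emph{flow} is a formal manifold $\M$ with a topologically nilpotent vector field $v$ such that $v(\OO_\M)$ generates an ideal of definition. It has an automorphism $g$ given by $g^*=e^{-v}$. An \emph{equivariant bundle} on a flow is a vector bundle $E$ with a topologically nilpotent lift $v_E$ of $v$. We give it the lax structure $e^{-v_E}$.
\end{Def}

For example, $T\M$ is equivariant by means of the Lie derivative $L_v$. The derived zero locus $Z(v)$ has structure sheaf
\[
\KK_\M=\Big(\bigoplus_p\Omega^p_\M[p],\ \iota_v\Big).
\]
Its cohomology sheaves are coherent on a proper scheme. So $H(\M)=H^0(\M,\KK_\M)$ is a finite-dimensional algebra, and an element of it that vanishes at all closed points is nilpotent.

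\begin{Rem}\label{rem:operations}
We will form products with $\PP^1$, projective bundles of equivariant bundles, and blow-ups with smooth invariant centres. The lift of $v$ to any of these integrates to a $\mathbb G_a$-action over each infinitesimal neighbourhood of the reduction of $\M$. Completing along its zero locus therefore gives a flow. This completion does not change $\KK$ up to quasi-isomorphism, and we omit it from the notation.
\end{Rem}

\begin{construction}\label{con:homotopy}
Tensor $\KK_\M$ with the de Rham complex $k[s,ds]$ of the affine line. The de Rham differential $d$ of $\M$ is a derivation of $\KK_\M$ of degree $-1$. The commutator of $s\,d$ with the total differential is $sL_v+ds\cdot d$. Hence
\[
\psi=\exp(-sL_v-ds\cdot d)
\]
is an automorphism of the differential graded algebra $\KK_\M[s,ds]$. It restricts to the identity at $s=0$ and to $g^*$ at $s=1$. Its composite with $\OO_\M\to\KK_\M$ is a homotopy between the inclusion $Z(v)\to\M$ and the composite of this inclusion with $g$. This defines a map $\exp\colon Z(v)\to\M^g$, functorial in the flow.
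\end{construction}

\begin{Theor}[Localization theorem]\label{thm:loc}
For every flow, $\exp\colon Z(v)\to\M^g$ is an equivalence. Consequently, for every smooth proper scheme $X$ with an endomorphism $g$, there is an equivalence $X^g\simeq Z(v)$, functorial in $(X,g)$.
\end{Theor}
\begin{proof}
In local coordinates, $\OO_{\M^g}$ is the Koszul algebra on generators $e_i$ with differentials $y_i-g^*y_i$. The image of $e_i$ is obtained by integrating the homotopy over $s$, and equals
\[
\eta_i=\int_0^1d(e^{-sv}y_i)\,ds=\frac{1-e^{-L_v}}{L_v}\,dy_i.
\]
Indeed $\iota_v\eta_i=y_i-g^*y_i$. At a closed point $L_v$ acts nilpotently on the cotangent space, so the $\eta_i$ form a basis of $\Omega^1_\M$. The map of Koszul algebras is therefore an isomorphism. The second statement follows from Propositions \ref{prop:centre} and \ref{prop:restrict}.
\end{proof}

\subsection{The Chern character}
Fix a finite affine cover of a flow $\M$. For a bounded complex of vector bundles $E$, let $\cA(E)$ be the Thom-Whitney resolution of $E\otimes\KK_\M$. This is the version of the \v Cech resolution built from polynomial forms on simplices. It is a module over the commutative algebra $\cA=\cA(\OO_\M)$, and we write $D$ for its total differential.

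\begin{construction}
Choose connections on the terms of $E$ over the members of the cover, and average them using barycentric coordinates. This gives a connection $\nabla$ on $\cA(E)$, of degree $-1$. Put
\[
\LL=[D,\nabla].
\]
The operator $\LL$ commutes with $D$ and satisfies the Leibniz rule over $L_v$. It is the sum of the covariant Lie derivative along $v$ and of terms that raise the form degree, so it is topologically nilpotent.

For an equivariant bundle, $\At(E)=\LL-v_E$ is a closed $\cA$-linear endomorphism of degree zero. We call it the \emph{equivariant Atiyah class} and put
\[
c_1(E)=\Tr\At(E),\qquad \td(E)=\det\frac{\At(E)}{1-e^{-\At(E)}},\qquad \td_\M=\td(T\M).
\]
Changing $\nabla$ changes $\At(E)$ by a coboundary, so these classes in $H(\M)$ are well defined and commute with pullbacks. In a short exact sequence the connections can be chosen triangular, so $c_1$ is additive and $\td$ is multiplicative.
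\end{construction}

\begin{Prop}\label{prop:ch}
Under the equivalence of Theorem \ref{thm:loc},
\[
\ch(E,t)=\Tr(t\circ e^{\LL}).
\]
For an equivariant line bundle $L$ we have $\ch(L)=e^{c_1(L)}$.
\end{Prop}
\begin{proof}
Represent $t$ by a closed $g^*$-semilinear operator on $\cA(E)$. The operator $\exp(-s\LL-ds\cdot\nabla)$ is a closed $\psi$-semilinear automorphism of $\cA(E)[s,ds]$, equal to the identity at $s=0$. So it trivializes the pullback of $E$ along the homotopy of Construction \ref{con:homotopy}. Its value $e^{-\LL}$ at $s=1$ is then the canonical identification $i^*g^*E\simeq i^*E$. Thus the endomorphism whose trace defines $\ch(E,t)$ is $t\circ e^\LL$.

For a line bundle write $\LL=v_L+c$, where $c\in\cA$ represents $c_1(L)$. Differentiating $e^{-sv_L}e^{s(v_L+c)}$ in $s$ gives
\[
e^{-v_L}e^{v_L+c}=\exp\int_0^1e^{-sL_v}c\,ds.
\]
Since $L_vc=D(dc)$, the integral is cohomologous to $c$.
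\end{proof}

\section{Residues and closed embeddings}\label{s:int}
In this section we construct Gysin maps for flows, compute them for divisors and projective bundles, and deduce Riemann-Roch for closed embeddings.

\subsection{Gysin maps}
\begin{construction}
Let $\M$ be a flow of dimension $m$ with reduction $F$. The projection $\KK_\M\to\Omega^m_\M[m]$ is a map of complexes, and $\KK_\M$ has torsion cohomology. We define
\[
\int_\M\colon\ H(\M)=H^0_F(\M,\KK_\M)\longrightarrow H^m_F(\M,\Omega^m_\M)\longrightarrow k,
\]
using the trace of Appendix \ref{app}. The wedge product identifies $\KK_\M$ with $\KK_\M^\vee\otimes\Omega^m_\M[m]$. By duality, the pairing $(a,b)\mapsto\int_\M ab$ on $H(\M)$ is perfect.

For a morphism of flows $f$, let $f_*$ be the adjoint of $f^*$. These maps are functorial and satisfy the projection formula.
\end{construction}

\begin{Lemma}\label{lem:gysin}\
\begin{enumerate}
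\item If $j\colon\Z\to\M$ is a smooth invariant divisor, then $j_*1=c_1(\OO(\Z))$.
\item If $p\colon\PP(E)\to\M$ is the bundle of lines in an equivariant bundle of rank $r+1$, then $p_*\big(c_1(\OO(1))^r\big)=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Since $v$ is tangent to $\Z$, it acts on logarithmic forms by contraction. The residue gives an exact sequence of $\KK_\M$-modules
\[
0\to\KK_\M\to\KK_\M(\log\Z)\to j_*\KK_\Z[1]\to0.
\]
On top forms this is the adjunction sequence. So its connecting map commutes with $\int$, and being linear it equals $j_*$.

Let $\sigma$ be the tautological section of $\OO(\Z)$, which is invariant. The logarithmic form $\theta=\nabla\sigma/\sigma$ has residue $1$. Its differential $D\theta=\LL\sigma/\sigma$ represents $c_1(\OO(\Z))$.

2. Taking the part of top degree along the fibres gives a $\KK_\M$-linear map of complexes
\[
\KK_{\PP(E)}\to p^*\KK_\M\otimes\Omega^r_{\PP(E)/\M}[r].
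\]
By transitivity of traces, $p_*$ is this map followed by the relative trace. The representative of $c_1(\OO(1))$ has components of form degree $0$ and $1$. So only the $r$-th power of the ordinary first Chern class survives, and its relative trace is $1$.
\end{proof}

Applying the second part repeatedly to the full flag bundle $\rho$ of an equivariant bundle, we find a monomial $u$ in tautological first Chern classes with $\rho_*u=1$. The monomial depends only on the rank. In particular $\rho^*$ is injective, so the splitting principle holds for equivariant bundles.

\begin{Cor}\label{cor:ch}
For an equivariant bundle, $\ch(E)=\Tr e^{\At(E)}$.
\end{Cor}
\begin{proof}
Both sides are additive and commute with pullbacks, and they agree on line bundles by Proposition \ref{prop:ch}.
\end{proof}

\subsection{The Chern character of a submanifold}
\begin{Prop}\label{prop:embedding}
Let $j\colon\Z\to\M$ be a closed embedding of flows with normal bundle $V$. Then
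\[
\ch(j_*\OO_\Z)=j_*\big(\td(V)^{-1}\big).
\]
\end{Prop}
\begin{proof}
We first treat the zero section $o\colon\Z\to P=\PP(V\oplus\OO)$. Suppose that $V$ has a full flag of equivariant subbundles $V_a$, and put $L_a=(V_a/V_{a-1})\otimes\OO(1)$. The zero section is cut out by an invariant regular section of $V\otimes\OO(1)$. Its Koszul resolution gives
\[
\ch(o_*\OO_\Z)=\prod_a\big(1-e^{-c_1(L_a)}\big)=\td(V\otimes\OO(1))^{-1}\prod_ac_1(L_a).
\]
Each $\PP(V_{a-1}\oplus\OO)$ is the zero divisor of an invariant section of $L_a$ on $\PP(V_a\oplus\OO)$. Lemma \ref{lem:gysin} and the projection formula therefore give $\prod_ac_1(L_a)=o_*1$. As $o^*\OO(1)$ is equivariantly trivial, we obtain
\begin{equation}\label{eq:zero}
\ch(o_*\OO_\Z)=o_*\big(\td(V)^{-1}\big).
\end{equation}
For general $V$, write \eqref{eq:zero} over the flag bundle of $V$, multiply by $u$, and push forward to $P$. This proves \eqref{eq:zero} in all cases.

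Now let $B$ be the blow-up of $\M\times\PP^1$ along $\Z\times\{\infty\}$, with projection $q\colon B\to\M$. The fibre over $0$ is $j_0\colon\M\to B$. The fibre over $\infty$ is the union of two smooth invariant divisors, $j_1\colon P\to B$ and $j_2\colon\mathrm{Bl}_\Z\M\to B$. The two fibres define the same equivariant line bundle, so
\[
j_{0*}1=j_{1*}1+j_{2*}1.
\]
The subscheme $\Z\times\PP^1\subset B$ meets $\M$ transversally in $\Z$, meets $P$ transversally in the zero section, and misses $\mathrm{Bl}_\Z\M$. Multiply the last equality by $\ch(\OO_{\Z\times\PP^1})$ and apply $q_*$. This gives
\[
\ch(j_*\OO_\Z)=q_*j_{1*}\ch(o_*\OO_\Z).
\]
Since $q\circ j_1\circ o=j$, the claim follows from \eqref{eq:zero}.
\end{proof}

\section{Equivariant Grothendieck-Riemann-Roch}\label{s:GRR}
We return to smooth proper schemes, and identify $H^0(X^g,\OO_{X^g})$ with $H(\M_X)$ by Theorem \ref{thm:loc}.

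\subsection{The Todd distribution}
The global sections functor induces a morphism of categorical traces $\ell_X\colon R\Gamma(X^g,\OO_{X^g})\to k$, called the Todd distribution. We use the following properties.

\begin{Theor}[{\cite[\S\S4.2, 7.1]{KP}}]\label{thm:abstract}
The pairing $(a,b)\mapsto\ell_X(ab)$ on $H^0(X^g,\OO_{X^g})$ is perfect. For an equivariant morphism $f\colon X\to Y$ of smooth proper schemes, a lax equivariant perfect complex $(E,t)$ on $X$, and $b\in H^0(Y^{g_Y},\OO)$, one has
\[
\ell_X\big(\ch(E,t)\,f^*b\big)=\ell_Y\big(\ch(f_*(E,t))\,b\big).
\]
\end{Theor}

This theorem makes no assumption on the fixed loci. Since categorical traces are symmetric monoidal, we also have $\ell_{X\times X}=\ell_X\otimes\ell_X$.

\begin{Def}
The \emph{Euler class} of $g$ is $e_g=\sum_i(-1)^i\ch(\Lambda^iN^\vee,g^*)\in H(\M)$.
\end{Def}

Its value at a closed point is $\det(1-g^*|N^\vee_x)$. This is nonzero by Proposition \ref{prop:centre}, so $e_g$ is invertible.

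\begin{Prop}\label{prop:todd}
For every $a\in H(\M)$,
\[
\ell_X(a)=\int_\M a\,\frac{\td_\M}{e_g}.
\]
\end{Prop}
\begin{proof}
Both $\ell_X$ and $\int_\M$ define perfect pairings. Hence $\ell_X(a)=\int_\M\tau a$ for a unique invertible $\tau$.

The centre manifold of $g\times g$ is $\M\times\M$. It meets the diagonal of $X$ cleanly in the diagonal of $\M$, with excess bundle $N$. The Koszul resolution shows that the derived restriction of $\Delta_*\OO_X$ to $\M\times\M$ has cohomology sheaves
\[
\mathcal H^{-i}=p_1^*\Lambda^iN^\vee\otimes\Delta_*\OO_\M,
\]
with the lax structures induced by $g^*$. By additivity and multiplicativity of $\ch$ and by Proposition \ref{prop:embedding},
\[
\ch(\Delta_*\OO_X)=p_1^*e_g\cdot\Delta_*(\td_\M^{-1})=\Delta_*(e_g\td_\M^{-1}).
\]
Apply Theorem \ref{thm:abstract} to the diagonal of $X$, the sheaf $\OO_X$ and $b=p_1^*a$. We get
\[
\int_\M\tau a=\int_{\M\times\M}(\tau\boxtimes\tau)\,\Delta_*(e_g\td_\M^{-1})\,p_1^*a=\int_\M\tau^2e_g\td_\M^{-1}a.
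\]
This holds for all $a$, so $\tau=\tau^2e_g\td_\M^{-1}$. As $\tau$ is invertible, $\tau=\td_\M/e_g$.
\end{proof}

\subsection{The main theorem}
\begin{Theor}[Equivariant Grothendieck-Riemann-Roch]\label{thm:GRR}
Let $f\colon(X,g_X)\to(Y,g_Y)$ be an equivariant morphism of smooth proper schemes with endomorphisms, and let $(E,t)$ be a lax equivariant perfect complex on $X$. Then in $H(\M_Y)$
\[
f_*\left(\ch(E,t)\frac{\td_{\M_X}}{e_{g_X}}\right)=\ch(f_*(E,t))\frac{\td_{\M_Y}}{e_{g_Y}}.
\]
\end{Theor}
\begin{proof}
By Theorem \ref{thm:abstract} and Proposition \ref{prop:todd}, the two sides have the same residue pairing with every $b\in H(\M_Y)$.
\end{proof}

Taking $Y$ to be a point gives the following.

\begin{Cor}[Holomorphic Lefschetz formula]\label{cor:lef}
For any endomorphism $g$ of a smooth proper scheme $X$ and any lax equivariant perfect complex $(E,t)$,
\[
\Tr\big(t\,|\,R\Gamma(X,E)\big)=\int_\M\ch(E,t)\frac{\td_\M}{e_g}.
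\]
\end{Cor}

\begin{Ex}[Nondegenerate fixed loci]
By Proposition \ref{prop:centre}, $v=0$ if and only if $\M=F$. This happens if and only if $F$ is smooth and $1$ is not an eigenvalue on its conormal bundle. In that case $H(\M)=\bigoplus_pH^p(F,\Omega^p)$ and $\LL$ is the usual Atiyah class, so we recover the theorem of \cite{KP}.
\end{Ex}

\begin{Ex}[Isolated fixed points]
At an isolated fixed point, write $v=\sum v_i\,\partial/\partial y_i$ and use trivial connections. Then $\At(T\M)$ is the Jacobian matrix $A=(\partial v_i/\partial y_j)$. The point contributes the Grothendieck residue
\[
\Res\left[\begin{matrix}\dfrac{\Tr t}{\det(1-g^*|N^\vee)}\,\det\dfrac{A}{1-e^{-A}}\ dy_1\cdots dy_m\\[2mm] v_1,\ \ldots,\ v_m\end{matrix}\right].
\]
For $E=\OO_X$ and a fixed point of multiplicity $\nu\ge2$ on a curve, this is $\Res(dy/v_1)+\nu/2$. This is the classical relation between the fixed point index and the iterative residue.
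\end{Ex}

\section{Iterates and periodic points}\label{s:per}
From now on $g$ is an automorphism and $(E,t)$ is a vector bundle with $t$ invertible. We first determine how the contribution of a fixed component varies under iteration. We then show that, when periods are bounded, the number of iterations can be treated as a continuous variable.

\subsection{The iteration formula}
By Lemma \ref{lem:jordan}, the restriction of $E$ to $\M$ splits as $\bigoplus E_\mu$. The summands are subbundles, because all functions on $\M$ have weight $1$. Each is an equivariant bundle with lift $-\log(t/\mu)$. Likewise $N^\vee=\bigoplus_{\lambda\ne1}N^\vee_\lambda$.

\begin{Prop}\label{prop:iterate}
Let $C$ be a connected component of $F$, with centre manifold $\M_C$ of dimension $m$. Let $n\ge1$ satisfy $\lambda^n\ne1$ for all eigenvalues $\lambda$ on $N^\vee|_C$. Then $C$ is a connected component of the fixed locus of $g^n$, and its contribution to $\Tr(t^n\,|\,R\Gamma(X,E))$ is
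\begin{equation}\label{eq:iterate}
\frac1{n^m}\int_{\M_C}\frac{\sum_\mu\mu^n\Tr e^{n\At(E_\mu)}}{\prod_\lambda\det\big(1-\lambda^ne^{n\At(N^\vee_\lambda)}\big)}\ \det\frac{n\At(T\M)}{1-e^{-n\At(T\M)}}.
\end{equation}
This is a polynomial in $n^{\pm1}$, the $\mu^n$, and the $(1-\lambda^n)^{-1}$, with coefficients independent of $n$.
\end{Prop}
\begin{proof}
In the coordinates of Proposition \ref{prop:centre}, the $z_j$ still have weights different from $1$ for $g^n$. So on the completion along $C$, the map $g^n$ has the same centre manifold as $g$, with vector field $nv$. The proof of Proposition \ref{prop:restrict} shows that it has the same fixed scheme there. Hence $C$ remains a component.

Multiplication by $n^p$ on $\Omega^p$ identifies the Koszul algebra of $nv$ with that of $v$. It multiplies Atiyah classes by $n$, and it carries the residue for $nv$ to $n^{-m}$ times the residue for $v$. Formula \eqref{eq:iterate} now follows from Corollaries \ref{cor:ch} and \ref{cor:lef}. The Chern roots are nilpotent on a flag bundle, so its expansion is finite.
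\end{proof}

\subsection{Automorphisms with bounded periods}
Let $X$ be connected, and suppose that the minimal periods of the periodic points of $g$ are bounded. The eigenvalues of $dg$ are constant on each fixed component. Replacing $g$ by an iterate, we may therefore assume that all $g^n$ have the same reduced fixed locus, and that these eigenvalues generate a torsion-free group. Choose a homomorphism $w\colon k^\times\to\mathbb Q$ that is nonzero on every eigenvalue $\lambda\ne1$.

Let $R_{C,E}(n,z)$ be obtained from \eqref{eq:iterate} by replacing $\lambda^n$ and $\mu^n$ with $z^{w(\lambda)}$ and $z^{w(\mu)}$. Put
\[
\chi_E(z)=\sum_i(-1)^i\sum_\alpha z^{w(\alpha)},
\]
where $\alpha$ runs over the eigenvalues of $t$ on $H^i(X,E)$, with multiplicities. Note that $\chi_E(1)=\chi(E)$.

\begin{Lemma}\label{lem:interp}
With $n$ and $z$ regarded as independent variables, $\chi_E(z)=\sum_CR_{C,E}(n,z)$.
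\end{Lemma}
\begin{proof}
Proposition \ref{prop:iterate} computes $\Tr(t^n\,|\,R\Gamma(X,E))$ for every $n\geq 1$. Let $\Lambda$ be the group generated by all the $\lambda$, $\mu$ and $\alpha$, and restrict $n$ to multiples of the order of its torsion subgroup. On these integers, the functions $n\mapsto n^a\gamma^n$ with $a\ge0$ and $\gamma\in\Lambda/\mathrm{tors}$ are linearly independent. After clearing denominators we thus have an identity in $k[n]\otimes k[\Lambda/\mathrm{tors}]$. Apply $\gamma\mapsto z^{w(\gamma)}$, which does not annihilate the denominators.
\end{proof}

Let $\xi_1,\ldots,\xi_{\dim X}$ be the Chern roots of $T\M$, together with the elements $-w(\lambda)-x$, where $x$ runs over the Chern roots of the bundles $N^\vee_\lambda$. Let $e_w$ be the product of the elements of the second kind. It is invertible.

\begin{Theor}[Bott's formula]
In this situation, for every homogeneous symmetric polynomial $P$ of degree at most $\dim X$,
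\[
\sum_C\int_{\M_C}\frac{P(\xi)}{e_w}=\int_XP(TX),
\]
where the right side is zero if $\deg P<\dim X$.
\end{Theor}
\begin{proof}
Put $n=\varepsilon$ and $z=e^\varepsilon$ in Lemma \ref{lem:interp}. By linearity, we may take for $E$ the combination of tensor bundles whose Chern character is $P(e^{\xi_1}-1,e^{\xi_2}-1,\ldots)$. The right side of the lemma becomes
\[
\varepsilon^{-\dim X}\sum_C\int_{\M_C}\frac{P(e^{\varepsilon\xi}-1)}{e_w}\prod_i\frac{\varepsilon\xi_i}{1-e^{-\varepsilon\xi_i}}
=\varepsilon^{\deg P-\dim X}\Big(\sum_C\int_{\M_C}\frac{P(\xi)}{e_w}+O(\varepsilon)\Big).
\]
The left side is $\chi(E)+O(\varepsilon)$. This proves the claim if $\deg P<\dim X$. If $\deg P=\dim X$, then $\chi(E)=\int_XP(TX)$ by the Hirzebruch-Riemann-Roch theorem.
\end{proof}

\begin{Theor}\label{thm:periodic}
Let $X$ be connected, smooth and proper. Assume one of the following:
\begin{enumerate}
\item $\kappa(X)\ge0$ and $\chi(\OO_X)\ne0$;
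\item $\omega_X\simeq L^{\otimes2}$ and $\chi(L)\ne0$.
\end{enumerate}
Then every automorphism $g$ of $X$ has periodic points of arbitrarily large minimal period, or has a periodic point all of whose multipliers are roots of unity.
\end{Theor}
\begin{proof}
Suppose that neither alternative holds. After passing to an iterate, Lemma \ref{lem:interp} applies, and $N^\vee$ has positive rank on every component $C$. Take $E=\OO_X$ in the first case and $E=L$ in the second. We claim that each $R_{C,E}(1,z)$ vanishes at $z=0$ and at $z=\infty$. Then $\chi_E(z)$, which is a Laurent polynomial in a root of $z$, is zero. This contradicts $\chi_E(1)=\chi(E)\neq0$.

The dependence of $R_{C,\OO}(1,z)$ on $z$ is through a product of factors $(1-z^{w(\lambda)}e^x)^{-1}$ with $x$ nilpotent. Such a factor tends to $1$ as $z^{w(\lambda)}\to0$ and to $0$ as $z^{w(\lambda)}\to\infty$.

1. Automorphisms act with finite order on $H^0(X,\omega_X^{\otimes r})$ \cite[Theorem 14.10]{Ue}. We may thus assume that $g$ fixes a nonzero section of $\omega_X^{\otimes r}$ for some $r>0$. Expand this section at a point of $C$ in the coordinates of Proposition \ref{prop:centre}. It has weight $1$, so any monomial occurring in it gives a relation $\prod_j\lambda_j^{r+a_j}=1$ with $a_j\ge0$, where the $\lambda_j$ are the weights of the $z_j$. Hence the nonzero numbers $w(\lambda_j)$ take both signs, and the claim follows.

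2. The bundle $\omega_X$ has finitely many square roots, so we may assume that $g^*L\simeq L$. Scale $t$ so that its square is the natural action on $\omega_X$. Its weight along $C$ then satisfies $\mu^2=\prod_j\lambda_j$. The factors of $R_{C,L}(1,z)$ that depend on $z$ are therefore
\[
\frac{z^{w(\lambda_j)/2}}{1-z^{w(\lambda_j)}e^{x_j}}.
\]
There is at least one of them, and each vanishes at both ends.
\end{proof}

The first case includes all projective hyperk\"ahler manifolds and all strict Calabi-Yau manifolds of even dimension. No smoothness or nondegeneracy of the periodic locus is assumed.

\appendix
\section{Appendix: reminder on duality for formal schemes}\label{app}
We use Grothendieck duality in the following form; see \cite{AJL} for the duality theorem and \cite{NS} for its description through differential forms. Let $\M$ be a formal manifold of dimension $m$ with reduction $F$. Write $H^*_F(\M,-)$ for the cohomology of the derived functor of sections annihilated by an ideal of definition. There is a trace
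\[
H^m_F(\M,\Omega^m_\M)\to k
\]
with the following properties.
\begin{enumerate}
\item If $\mathcal F$ is a perfect complex whose cohomology is annihilated by an ideal of definition, the trace induces a perfect pairing between $H^0(\M,\mathcal F)$ and $H^0(\M,\mathcal F^\vee\otimes\Omega^m_\M[m])$.
\item The trace is compatible with products, with the relative trace of a projective bundle, and with the connecting map of the adjunction sequence of a smooth divisor.
\item It is the trace of Serre duality if $\M$ is a scheme, and the Grothendieck residue if $F$ is a point.
\end{enumerate}
Signs are normalized so that the class of a point has trace $1$.

\end{document}
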